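\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
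\newcommand{\FS}{\mathrm{FS}}
\newcommand{\eps}{\varepsilon}

\title[Automorphic forms from their restrictions]{Constructing automorphic forms on unitary groups from their restrictions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the holomorphic automorphic forms on a unitary group, of any signature and any vector weight, can be assembled from forms on smaller unitary groups. Compatible forms on special cycles glue, and compatible formal Taylor series along a suitable finite set of special cycles converge. As an application, over an imaginary quadratic field, an invariant function on rational CM points comes from an automorphic form exactly when it is given by elliptic modular forms on every modular curve.
\end{abstract}

\maketitle

\section{Introduction}

Few automorphic forms on unitary groups can be written down. Outside the quasi-split groups of signature $(n,n)$, they have no Fourier expansions with constant coefficients, and anisotropic groups have no cusps at all. One operation is always available: differentiate, and restrict to a smaller unitary group.

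Browning, \v{C}oupek, Eischen, Frechette, Hong, Lee, and Marcil \cite{BCE}, following Cl\'ery and van der Geer \cite{CG}, use this operation to turn a scalar-valued form on a large group into vector-valued forms on smaller groups. Their method needs the form on the large group as input. Here we run the construction backward. We determine which collections of forms on the smaller groups arise by restriction and differentiation, and so obtain all forms on the large group from forms on small ones. The paper has three aims:
\begin{enumerate}
\item Show that automorphic forms on special cycles glue as soon as they agree where the cycles meet (Theorem \ref{thm:glue}).
\item Show that compatible formal Taylor series converge automatically, and that a number of terms linear in the weight already produces an automorphic form (Theorem \ref{thm:taylor}).
\item Reduce the construction of automorphic forms in every signature to the case of Hermitian planes (Theorem \ref{thm:curves}).
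\end{enumerate}

\subsection{Main results and their relationship with earlier work}
Let $V$ be a Hermitian space of dimension at least $3$ over a CM field $K$, let $\HH$ be the symmetric domain of $\U(V)$, and let $\Gamma$ be a congruence subgroup. An orthogonal decomposition $V=V_1\oplus V_2$ gives a \emph{cycle} $\HH(V_1)\times\HH(V_2)\subset\HH$. In Theorems \ref{A} and \ref{B}, the cycles are the rational translates of one cycle of type
\[
\U(m-1,n)\times\U(1)\quad(m\ge2)\qquad\text{or}\qquad \U(m-1,n-1)\times\U(1,1)\quad(m,n\ge2).
\]
The second type includes the cycle $\HH_3\times\HH_1$ along which the Hermitian Schottky form is expanded in \cite{BCE}.

\begin{introtheorem}[Summary of Theorem \ref{thm:glue}]\label{A}
Suppose each cycle carries an automorphic form of weight $\rho$. If these forms are permuted by $\Gamma$ and agree on intersections, then they are the restrictions of a unique automorphic form on $\U(V)$. For given $\rho$ and $\Gamma$, finitely many $\Gamma$-orbits of cycles suffice.
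\end{introtheorem}

If we record derivatives, a single finite set of cycles works in all weights.

\begin{introtheorem}[Summary of Theorem \ref{thm:taylor}]\label{B}
There is a finite set of $\Gamma$-orbits of cycles with the following properties.
\begin{enumerate}
\item Every compatible system of formal Taylor series along these cycles, of any weight and any level contained in $\Gamma$, is the expansion of an automorphic form.
\item In weight $k$, every compatible system of Taylor polynomials of degree $R\gg k$ agrees to order $R/2$ with a unique automorphic form.
\end{enumerate}
\end{introtheorem}

Iterating Theorem \ref{A} leads to classical modular forms. Suppose $K$ is imaginary quadratic. Call a point of $\HH$ \emph{rational} if the corresponding negative subspace is defined over $K$. Such points are CM points, and they lie on modular curves coming from the hyperbolic planes in $V$.

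\begin{introtheorem}[Summary of Theorem \ref{thm:curves}]\label{C}
A function on the rational points of $\HH$ that transforms under $\Gamma$ with weight $\rho$ extends to an automorphic form if and only if, on each of these modular curves, its components are the values of elliptic modular forms.
\end{introtheorem}

No continuity across cycles is assumed in these theorems, and no bound uniform in the cycle or in the order of the derivative. Hartogs's theorem does not supply these properties: a function on a countable dense union of lines in $\CC^2$ can be polynomial on each line and still be discontinuous.

The closest earlier results concern symmetric formal Fourier--Jacobi series. Their automatic convergence was proved for Siegel modular forms by Bruinier and Raum \cite{BR}, after work of Aoki \cite{Aoki}, and for Hermitian modular forms by Xia \cite{Xia}, Raum \cite{Raum}, and Pollack \cite{Pollack}. Fan \cite{Fan} interprets it as a Lefschetz property of the boundary. Theorem \ref{B} differs from these results in two ways:
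\begin{itemize}
\item They expand at a cusp of a tube domain. Theorem \ref{B} expands in the interior, so it covers unequal signatures and compact quotients.
\item Their coefficients are Jacobi forms. For cycles of the first type and scalar weights, ours are vector-valued forms of the weights appearing in \cite{BCE}.
\end{itemize}
When the cycles are divisors on a compact ball quotient and their union supports an ample divisor, the convergence of formal sections is Grothendieck's Lefschetz theorem \cite{SGA2}. That theorem does not apply in higher codimension, where the union is not even a local complete intersection. Poor and Yuen \cite{PY} use restriction to modular curves to obtain necessary relations among Fourier coefficients of Siegel modular forms. Theorem \ref{C} says that, for CM values on unitary groups, the relations coming from modular curves are also sufficient.

\begin{remark}
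Several ideas in the proofs are borrowed. We control the cusps by pseudoconcavity, as Andreotti and Grauert do \cite{AG}, and we use the Schwarz lemma in the manner of Siegel \cite{Siegel}. Bounding the coefficients of a formal series by earlier coefficients is also the strategy of \cite{Pollack}. Our results are over $\CC$, and we do not compute the finite sets of cycles or the implied constant in Theorem \ref{B}.
\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:setup} defines compatible systems and states Theorems \ref{thm:glue} and \ref{thm:taylor}. Section \ref{sec:application} gives the application to elliptic modular forms. The two theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:geometry} restates the results in algebraic geometric terms.

\section{Automorphic forms and compatible systems}\label{sec:setup}

This section fixes notation and states the main theorems. Their proofs are deferred until after the application in Section \ref{sec:application}.

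\subsection{Automorphic forms}
Let $K$ be a CM field with totally real subfield $K^+$, and fix an embedding $K\hookrightarrow\CC$ above each real place $v$ of $K^+$. Let $V$ be a nondegenerate Hermitian space over $K$ with signatures $(m_v,n_v)$. We assume that $\dim V\ge3$ and that $V$ is indefinite at some place. Regard $\U=\U(V)$ as a group over $\QQ$. Then $\U(\QQ)$ is dense in $\U(\RR)=\prod_v\U(m_v,n_v)$, which acts transitively on
\[
\HH=\HH(V)=\prod_v\HH_{m_v,n_v},\qquad \HH_{m,n}=\{\tau\in\operatorname{Mat}_{m\times n}(\CC): 1_n-{}^t\overline\tau\tau>0\}.
\]
A point $\tau$ amounts to an orthogonal decomposition $V_v=V^+_{\tau,v}\oplus V^-_{\tau,v}$ into positive and negative definite subspaces for each $v$. Put $d=\dim\HH$. The stabilizer $\U_o$ of the origin $o$ is compact and connected, and it acts linearly.

An algebraic representation $\rho$ of $\prod_v\GL_{m_v}(\CC)\times\GL_{n_v}(\CC)$ defines, through the usual automorphy factors, a $\U(\RR)$-equivariant vector bundle $\EE_\rho$ on $\HH$. We write $f|g$ for the pullback of a section $f$ by $g$. For a congruence subgroup $\Gamma\subset\U(\QQ)$, the space $M_\rho(\Gamma)$ of \emph{automorphic forms} consists of the $\Gamma$-invariant holomorphic sections of $\EE_\rho$. Koecher's principle makes a condition at the cusps unnecessary. Let $\omega$ be the canonical bundle of $\HH$, and define $\rho(k)$ by $\EE_{\rho(k)}=\EE_\rho\otimes\omega^k$.

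\subsection{Cycles}
A \emph{splitting} is an orthogonal decomposition $V=V_1\oplus\dots\oplus V_r$. Its \emph{cycle} is the totally geodesic submanifold $Z=\prod_i\HH(V_i)$, formed by the points $\tau$ for which the projections to the $V_i$ preserve every $V_{\tau,v}^\pm$. An \emph{automorphic form of weight $\rho$ on $Z$} is a holomorphic section of $\EE_\rho|_Z$ that is invariant under a congruence subgroup of $\prod_i\U(V_i)$ and holomorphic at the cusps. The last condition is automatic unless $K^+=\QQ$ and some $V_i$ is a hyperbolic plane.

\begin{definition}\label{def:admissible}
A splitting $V=V_1\oplus V_2$ is \emph{admissible} in either of two cases:
\begin{enumerate}[(i)]
\item $V_2$ is a line, and at each $v$ its sign occurs at least twice in the signature of $V$;
\item at each $v$, the space $V_2$ has signature $(1,1)$, and $m_v,n_v\ge2$.
\end{enumerate}
\end{definition}

Since $\dim V\ge3$, splittings of type (i) always exist. Fix an admissible splitting, and choose coordinates in which its cycle $Z_0$ consists of the block diagonal matrices. Set
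\[
\sZ=\{gZ_0:g\in\U(\QQ)\}.
\]
A \emph{$\Gamma$-configuration} is a $\Gamma$-stable subset of $\sZ$. We call it \emph{finite} if it consists of finitely many $\Gamma$-orbits.

\subsection{Compatible systems}
Let $\mathcal I_Z$ be the ideal sheaf of $Z$. An \emph{expansion of order $R$ along $Z$} is a holomorphic section of $\EE_\rho/\mathcal I_Z^{R+1}\EE_\rho$. For $R=\infty$ we take the inverse limit. Thus an expansion is a polynomial or formal power series in the normal variables, whose coefficients are holomorphic on $Z$.

\begin{definition}\label{def:system}
A \emph{compatible system} of order $R$, weight $\rho$, and level $\Gamma$ on a $\Gamma$-configuration $\sS$ is a family $(f_Z)_{Z\in\sS}$ of expansions of order $R$ such that:
\begin{enumerate}[(a)]
\item $f_{\gamma Z}|\gamma=f_Z$ for all $\gamma\in\Gamma$;
\item at each point of $Z\cap Z'$, the expansions $f_Z$ and $f_{Z'}$ have the same Taylor coefficients in degrees at most $R$;
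\item if $P:\EE_\rho\to\omega^l$ is a holomorphic differential operator of order at most $R$ commuting with a congruence subgroup, then $(Pf_Z)|_Z$ is holomorphic at the cusps of $Z$.
\end{enumerate}
\end{definition}

Condition (c) is empty unless $Z_0$ has a modular curve as a factor. For $R=0$, it holds whenever each $f_Z$ is an automorphic form on $Z$, because $P$ is then itself an automorphic form. Every element of $M_\rho(\Gamma)$ gives a compatible system of each order.

\begin{example}
Let $K^+=\QQ$, let $V$ have signature $(m,n)$ with $m\ge2$ and $m+n\ge4$, and let $V_2$ be a positive line. Write $\tau=\left[\begin{smallmatrix}\tau_1\\y\end{smallmatrix}\right]$ with $y$ a row vector. An element $\gamma_1=\left[\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right]$ of $\U(V_1)$ acts by
\[
(\tau_1,y)\longmapsto\bigl(\gamma_1\tau_1,\;y(C\tau_1+D)^{-1}\bigr),
\]
and its scalar automorphy factors do not involve $y$. Hence, in weight $\det^k\boxtimes\det^l$, the term of degree $r$ in $y$ of $f_{Z_0}$ is an automorphic form on $\U(V_1)$ of weight $\det^k\boxtimes(\det^l\otimes\Sym^r)$. Up to $r!$, it is the derivative $\mathrm d_y^rf$ of \cite{BCE}. A compatible system of finite order on a finite configuration is therefore a finite list of vector-valued forms on groups of signature $(m-1,n)$, subject to linear equations.
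\end{example}

\subsection{The construction}

\begin{theorem}\label{thm:glue}
Every compatible system of order $0$, weight $\rho$, and level $\Gamma$ on $\sZ$ comes from a unique element of $M_\rho(\Gamma)$. Moreover, there is a finite $\Gamma$-configuration $\sS_1$, depending on $\rho$, such that the same holds on every $\Gamma$-configuration containing $\sS_1$.
\end{theorem}

\begin{theorem}\label{thm:taylor}
Let $\Gamma_0$ be a congruence subgroup. There are a finite $\Gamma_0$-configuration $\sS$ and a constant $\Lambda$ such that the following hold for every congruence subgroup $\Gamma\subset\Gamma_0$ and every $\rho$.
\begin{enumerate}
\item Every compatible system of order $\infty$, weight $\rho$, and level $\Gamma$ on $\sS$ comes from a unique element of $M_\rho(\Gamma)$.
\item There is $k_0=k_0(\rho,\Gamma)$ such that, for $k\ge0$ and $\Lambda(k+k_0)\le R<\infty$, every compatible system of order $R$, weight $\rho(k)$, and level $\Gamma$ on $\sS$ agrees to order $\lfloor R/2\rfloor$ with a unique element of $M_{\rho(k)}(\Gamma)$.
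\end{enumerate}
\end{theorem}

Part (1) follows from part (2) on letting $R$ grow. The linear dependence on $k$ cannot be improved, as one sees from the powers of a nonzero scalar-valued form vanishing on $\sS$.

\section{Application: Building forms from elliptic modular forms}\label{sec:application}

The cycle of a splitting into lines is a CM point, which we call a \emph{diagonal point}. The cycle of a splitting into one plane $P$ and several lines is a \emph{binary cycle}. Binary cycles of positive dimension uniformize Hilbert modular varieties or their quaternionic analogues.

If $K^+=\QQ$, the diagonal points are the rational points of the introduction. If in addition $P$ is hyperbolic, then $\mathrm{SU}(P)\cong\mathrm{SL}_2$, and we call the binary cycle a \emph{modular curve}. On it, $\EE_\rho$ is a sum of homogeneous line bundles, so an automorphic form of weight $\rho$ is a tuple of elliptic modular forms of integral weights determined by $\rho$.

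\begin{theorem}\label{thm:curves}
Let $f$ assign to each diagonal point $\tau$ a vector in the fiber of $\EE_\rho$ at $\tau$, invariantly under $\Gamma$. The following are equivalent:
\begin{enumerate}
\item $f$ is the restriction of an element of $M_\rho(\Gamma)$;
\item on each binary cycle, $f$ is the restriction of an automorphic form.
\end{enumerate}
If $K^+=\QQ$, it is enough to impose \textup{(2)} on modular curves.
\end{theorem}

\begin{lemma}\label{lem:diagonal}
The diagonal points of $\HH$ on a cycle $\prod_i\HH(V_i)$ are the tuples of diagonal points of the factors. They are dense in the cycle.
\end{lemma}

\begin{proof}
For a point $\tau$ and a tuple of signs $\sigma=(\sigma_v)$, let $V_\sigma$ be the space of $x\in V$ lying in $V_{\tau,v}^{\sigma_v}$ for all $v$. These spaces are anisotropic and mutually orthogonal, and $\tau$ is diagonal if and only if they span $V$. If $\tau$ lies on the cycle, the projections to the $V_i$ preserve each $V_\sigma$. This gives the first claim. The second follows from the density of $\U(V_i)(\QQ)$ in $\U(V_i)(\RR)$.
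\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}]
We assume (2) and prove (1) by induction on $\dim V$. For an anisotropic vector $y$, let $Z_y$ be the cycle of $y^\perp\oplus Ky$. On $Z_y$, the function $f$ is the restriction of an automorphic form $f_y$. This is trivial if $Z_y$ is a point. Otherwise it is the hypothesis if $\dim V=3$, and it follows by induction if $\dim V>3$. By Lemma \ref{lem:diagonal}, the forms $f_y$ are unique, so $\Gamma$ permutes them.

Choose $x$ such that $x^\perp\oplus Kx$ is admissible. Suppose that $x',x''\in\U(\QQ)x$ are linearly independent and that $\tau\in Z_{x'}\cap Z_{x''}$. At each $v$, the two vectors lie in the same definite space $V^\pm_{\tau,v}$. Their span $P$ is therefore nondegenerate, and $Z_{x'}\cap Z_{x''}$ is the cycle of a splitting into $P^\perp$ and two lines. Diagonal points are dense in it, so $f_{x'}=f_{x''}$ there. Theorem \ref{thm:glue} now gives $F\in M_\rho(\Gamma)$ with $F|_{Z_{x'}}=f_{x'}$ for all $x'\in\U(\QQ)x$.

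Every diagonal point lies on some $Z_y$, so it remains to show that $F|_{Z_y}=f_y$. By the Hasse principle, a Hermitian space of dimension at least $2$ represents every nonzero element of $K^+$ that it represents at the real places. By admissibility, $y^\perp$ thus contains a vector $x'$ with $\langle x',x'\rangle=\langle x,x\rangle$, and $x'\in\U(\QQ)x$ by Witt's theorem. The forms $F$ and $f_y$ agree at a diagonal point of $Z_y\cap Z_{x'}$, and likewise at all its translates under $\U(y^\perp)(\QQ)$. These are dense in $Z_y$.

Finally, let $K^+=\QQ$ and assume (2) only on modular curves. For admissible $x$, the space $x^\perp$ is indefinite. If $\dim V=3$, then $V$ is isotropic, and we choose $x$ with $x^\perp$ hyperbolic. The forms $f_{x'}$ for $x'\in\U(\QQ)x$ then exist by hypothesis or by induction, and we obtain $F$ as before. At a diagonal point $\tau$, the space $V_\tau^\pm$ with the sign of $x$ is rational of dimension at least $2$, so it contains a vector $x'\in\U(\QQ)x$. Hence $F(\tau)=f_{x'}(\tau)=f(\tau)$.
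\end{proof}

This gives a converse to restriction for all the signatures treated in \cite{BCE}, including those where the cycles have small dimension.

\begin{corollary}
Let $K^+=\QQ$, let $V$ have signature $(m,n)$, and fix $1\le m_1\le m$ and $1\le n_1\le n$. Suppose that, for every splitting $V_1\oplus V_2$ with $V_1$ of signature $(m_1,n_1)$, we are given an automorphic form of weight $\rho$ on its cycle. If these forms are permuted by $\Gamma$ and agree on intersections, then they come from a unique element of $M_\rho(\Gamma)$.
\end{corollary}

\begin{proof}
Grouping the summands of a splitting shows that each diagonal point and each modular curve lies on such a cycle. Apply Theorem \ref{thm:curves} and Lemma \ref{lem:diagonal}.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In Theorem \ref{thm:glue} we put $\Gamma_0=\Gamma$. For both theorems we may replace $\Gamma_0$ by a neat normal congruence subgroup and intersect $\Gamma$ with it. Indeed, the proofs apply to all sufficiently large finite configurations, and uniqueness restores invariance under the original group. Set $X=\Gamma_0\backslash\HH$.

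\subsection{Reduction to scalar weights}\label{sec:reduction}
We use two standard facts.
\begin{enumerate}[(F1)]
\item The manifold $X$ is Zariski open in a normal projective variety $X^*\subset\PP^N$, and $\LL=\OO(1)|_X$ is a positive power of $\omega$ \cite{BB}. The boundary $\partial X=X^*\setminus X$ is empty if $V$ is anisotropic. Otherwise it has dimension $\sum_v(m_v-1)(n_v-1)\le d-2$.
\item Automorphic forms on $\HH$ or on a cycle are the sections of the canonical extension of the bundle to a toroidal compactification. Canonical extensions commute with tensor products and, for compatible cone decompositions, with pullback to cycles. The canonical extension of $\LL$ is the pullback of $\OO(1)$. See \cite[\S3]{Mumford}, \cite{Harris}, and, for Koecher's principle, \cite{Lan}.
\end{enumerate}
In particular, our bundles are algebraic. Also, an automorphic form of weight $\LL^k$ on a cycle $Z$ is a section of $\nu^*\OO(k)$ for a generically finite morphism $\nu:T\to X^*$, where $T$ is a projective compactification of a quotient of $Z$.

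It suffices to prove both theorems in level $\Gamma_0$ and weight $\LL^k$ with $k\ge4$, assuming $R\ge\Lambda k$ in Theorem \ref{thm:taylor}. To see this, let $\mathcal F$ be the direct image of $\EE_\rho$ under $\Gamma\backslash\HH\to X$. As $\LL$ is ample, there is a fiberwise exact sequence of bundles
\begin{equation}\label{eq:embedding}
0\longrightarrow\mathcal F\longrightarrow(\LL^{a})^{\oplus N_1}\longrightarrow(\LL^{b})^{\oplus N_2},\qquad a,b\ge4.
\end{equation}
The components of the first map are $f\mapsto\sum_{\gamma\in\Gamma\backslash\Gamma_0}(\phi f)|\gamma$, where $\phi$ is an automorphic form with values in $\EE_\rho^\vee\otimes\LL^a$. They carry compatible systems to compatible systems. The scalar case then provides a section of $(\LL^a)^{\oplus N_1}$. Its image in $(\LL^b)^{\oplus N_2}$ vanishes by uniqueness in the scalar case, so it is a section of $\mathcal F$, as required. For the weights $\rho(k)$, we twist finitely many sequences \eqref{eq:embedding} by powers of $\LL$.

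From now on, $|f|$ denotes the norm for an invariant metric on $\LL^k$, and $|f|_\FS$ denotes the Fubini--Study norm. We put $\|f\|=\sup|f|_\FS$, which is finite for forms on $\HH$ or on a cycle. For $B\subset X$, let $\widetilde B$ be its preimage in $\HH$. Let $\BB(z,\delta)$ be the ball for an invariant Riemannian metric on $\HH$.

The letter $C$ denotes a constant greater than $1$ that may change from line to line. It may depend on $X$, on $Z_0$, and on fixed compact sets. It never depends on the weight, the order, the system, the individual cycle, or the parameter $\eps$ below. For instance, $|f|$ and $|f|_\FS$ differ by a factor of at most $C^k$ over a compact subset of $X$.

\subsection{Intersections of cycles}
Admissibility is used only through the next lemma.

\begin{lemma}\label{lem:position}
We have $\dim Z_0>\dim\partial X$, and there is $\kappa\in\U_o$ with $T_oZ_0+T_o(\kappa Z_0)=T_o\HH$.
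\end{lemma}

\begin{proof}
We work at one indefinite place at a time. In type (i), up to transposition, $Z_0$ is defined by the vanishing of one of the $m\ge2$ rows. Its dimension $(m-1)n$ exceeds $(m-1)(n-1)$, and we let $\kappa$ exchange that row with another.

In type (ii), the dimension is $(m-1)(n-1)+1$. Number the coordinates so that $V_2$ comes first. The normal space to $Z_0$ is $\{\tau:s\tau s'=-\tau\}$, where $s$ and $s'$ are the reflections in the first coordinates of $\CC^m$ and $\CC^n$. Let $\kappa$ rotate the first two coordinates of these spaces through angles $0<\alpha<\beta<\pi/2$. A matrix normal to both $Z_0$ and $\kappa Z_0$ intertwines rotations through $2\alpha$ and $2\beta$. Comparing eigenvalues shows that its first two rows and columns vanish. Then $s\tau s'=\tau$, so $\tau=0$.
\end{proof}

A \emph{real translate} is a submanifold $Z=gZ_0$ with $g\in\U(\RR)$. Given $z\in Z$, we can choose $g$ with $go=z$, since $Z_0$ is homogeneous under its stabilizer. Write $|h|$ for the distance from $h$ to $1$ in a left-invariant Riemannian metric on $\U(\RR)$.

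\begin{lemma}\label{lem:crossing}
\begin{enumerate}
\item For small $|h|$, there is a holomorphic chart $(u,v,t)$, depending smoothly on $h$, from a neighborhood of $o$ in $\BB(o,1)$ onto the polydisc of radius $2$, in which
\[
Z_0=\{v=0\},\qquad \kappa hZ_0=\{u=0\}.
\]
The coordinates of $o$ have size at most $C|h|$.
\item For every $\delta>0$ there is $\eta\in(0,\delta)$ with the following property. If two real translates meet $\BB(\tau,\eta)$, then there is $g$ with $go=\tau$ such that, for all $|h|\le\eta$, the translate $ghZ_0$ meets each of them inside $\BB(\tau,\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $v$ be independent linear equations for $Z_0$ and put $u=v\circ(\kappa h)^{-1}$. By Lemma \ref{lem:position}, linear forms $t$ complete $(u,v)$ to coordinates at $o$ when $h=1$. Apply the inverse function theorem with parameters and rescale.

For (2), we may take $\tau=o$. If the claim fails, there are counterexamples $g_iZ_0$, $g_i'Z_0$ with $\eta_i\to0$ and $g_io,g_i'o\to o$. Passing to a subsequence, $g_i$ and $g_i'$ converge in $\U_o$. The $g\in\U_o$ for which $gZ_0$ is not transverse at $o$ to a given translate through $o$ form a proper real analytic subset of the connected group $\U_o$. So some $gZ_0$ is transverse to both limits. Transverse intersections persist under small perturbations, which gives a contradiction for large $i$.
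\end{proof}

Let $B\subset X$ be compact. We say that $\sS$ is \emph{$\eps$-dense over $B$} if, for each $g\in\U(\RR)$ with $go\in\widetilde B$, there is $h$ with $|h|\le\eps$ and $ghZ_0\in\sS$. These $g$ form a compact set modulo $\Gamma_0$, and $\U(\QQ)$ is dense. Hence finite $\eps$-dense configurations exist for every $\eps>0$.

\subsection{Estimates at the boundary}
We need a maximum principle whose constant is the same for all cycles.

\begin{lemma}\label{lem:max}
There are a compact set $B\subset X$ and a constant $C$ such that
\[
\|f\|\le C^k\sup_{Z\cap\widetilde B}|f|
\]
whenever $k\ge1$, $Z\in\sZ$ or $Z=\HH$, and $f$ is an automorphic form of weight $\LL^k$ on $Z$.
\end{lemma}

\begin{proof}
We may assume $\partial X\ne\emptyset$. Put $b=\dim\partial X$. Given $p\in\partial X$, choose an affine chart $\{x_0\ne0\}\cong\CC^N$ with origin $p$, and a linear map $\lambda:\CC^N\to\CC^b$ with finite fibers on $\partial X\cap\CC^N$. For suitable $r,\eta>0$, the compact set
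\[
B_p=X^*\cap\{|x|=r,\ |\lambda(x)|\le\eta\}
\]
misses $\partial X$. Put $O_p=\{|x|<r,\ |\lambda(x)|<\eta\}$. These choices do not involve $Z$.

View $f$ as a section of $\nu^*\OO(k)$ with $\nu:T\to X^*$ generically finite. Let $z\in\nu^{-1}(O_p)$ be isolated in its fiber. Since $\dim T>b$, there is an irreducible closed algebraic curve $A\subset\nu^{-1}(\CC^N)$ through $z$ on which $\lambda\circ\nu$ is constant. The map $\nu:A\to\CC^N$ is proper and nonconstant, hence unbounded. The maximum principle for $f/x_0^k$ on $A\cap\{|\nu|\le r\}$ gives
\[
|f(z)|_\FS\le(1+r^2)^{k/2}\sup_{\nu^{-1}(B_p)}|f|_\FS.
\]
By continuity, this holds on all of $\nu^{-1}(O_p)$. Cover $\partial X$ by finitely many $O_p$. Take for $B$ a compact neighborhood in $X$ of the corresponding sets $B_p$ and of $X^*\setminus\bigcup O_p$.
\end{proof}

The next lemma is needed only for Theorem \ref{thm:taylor}. It says that a section that is nearly holomorphic on a large compact set is near an automorphic form.

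\begin{lemma}\label{lem:correct}
For each compact $B_1\subset X$ there are a compact set $B_2\supset B_1$ in $X$ and a constant $C$ with the following property. For every $k\ge1$ and every smooth section $u$ of $\LL^k$, there is $F\in H^0(X^*,\OO(k))$ with
\[
\sup_{B_1}|u-F|\le C^k\beta,\qquad\text{where }\beta=\sup_{B_2}|\bar\partial u|.
\]
\end{lemma}

\begin{proof}
Let $O\subset X$ be a nonempty relatively compact open set. Lemma \ref{lem:max} and the three circles theorem, applied along chains of balls from $O$ to $B$, give $\|F\|\le C^k(\sup_O|F|)^\theta\|F\|^{1-\theta}$ for a fixed $\theta>0$. Thus $\|F\|\le C^k\sup_O|F|$. Two forms approximating $u$ on overlapping open sets therefore differ by at most $C^k\beta$ everywhere. Covering a connected compact set containing $B_1$, we see that it suffices to approximate $u$ near a single point $p\in X$.

Choose general linear forms $x_1,\dots,x_d$ vanishing at $p$, and a general $x_0$. They define a finite map $\pi:X^*\to\PP^d$. As $\dim\partial X\le d-2$, the line $x_2=\dots=x_d=0$ misses $\pi(\partial X)$. For $i=0,1$, put
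\[
\Delta_i(r)=\{x\in\PP^d:|x_j|\le r|x_i|\text{ for all }j\}.
\]
After rescaling $x_2,\dots,x_d$, both $\Delta_i(3)$ miss $\pi(\partial X)$. We require $B_2$ to contain their preimages. The preimage of the interior of $\Delta_i(3)$ is a Stein manifold on which $x_i$ trivializes $\LL$. By H\"ormander's estimate \cite{Hormander} and interior regularity, applied to $\bar\partial(u/x_i^k)$, there is a holomorphic section $u_i$ with $|u-u_i|\le C^k\beta$ over $\Delta_i(2)$.

Since $X^*$ is normal, $\mathcal G=\pi_*\OO_{X^*}$ is reflexive. Dualizing a presentation of $\mathcal G^\vee$ gives an exact sequence
\[
0\longrightarrow\mathcal G\xrightarrow{\ \iota\ }\bigoplus_j\OO(a_j)\xrightarrow{\ \Phi\ }\bigoplus_l\OO(b_l).
\]
Away from $\pi(\partial X)$, the sheaf $\mathcal G$ is locally free and $\iota$ is locally split. There, $\iota$ and its local left inverses are continuous for uniform convergence on compact sets. The constants in the trivialization $x_0^k$ do not depend on $k$.

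Expand $\iota(u_0)$ in monomials in $x_0^{\pm1},x_1,\dots,x_d$, and let $Q$ be its polynomial part. The other terms involve negative powers of $x_0$, which do not occur in $\iota(u_1)$. They are therefore Laurent terms of $\iota(u_0-u_1)$. Cauchy's inequality on the torus $|x_0|=1$, $|x_1|=\dots=|x_d|=3/2$ gives
\[
|\iota(u_0)-Q|\le C^k\beta\quad\text{on }\Delta_0(1).
\]
Since $\Phi\iota=0$, the coefficients of $\Phi(Q)$ are at most $C^k\beta$.

There is a polynomial vector $Q'$, of the same degree as $Q$, with $\Phi(Q')=\Phi(Q)$ and coefficients at most $C^k\beta$. This follows from the division estimate used in \cite{Grauert}. Fix a homogeneous Gr\"obner basis of the image of $\Phi$ on polynomial vectors. Weight the variables and basis vectors so that, in the weighted $\ell^1$ norm, the leading term of each basis element is at least twice as large as the remaining terms together. Reducing all reducible terms at once then at least halves the norm of the reducible part. So the quotients have norm at most a constant times that of $\Phi(Q)$. In degree $k+O(1)$, the weighted norm and the largest coefficient differ by a factor of at most $C^k$, which proves the claim.

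Now $Q-Q'=\iota(F)$ for some $F\in H^0(X^*,\OO(k))$, and $|\iota(u_0-F)|\le C^k\beta$ on $\Delta_0(1)$. Hence $|u-F|\le C^k\beta$ on a fixed neighborhood of $p$.
\end{proof}

\subsection{Gluing}
Fix $B$ as in Lemma \ref{lem:max}.

\begin{proof}[Proof of Theorem \ref{thm:glue}]
By Section \ref{sec:reduction}, we work in weight $\LL^k$.

\emph{Step 1: a uniform bound.} Let $\sS_0$ be a finite configuration that is $\eps$-dense over $B$. Let $(f_Z)$ be a compatible system of order $0$ on some $\sS\supset\sS_0$. Take $Z\in\sS$ and $z\in Z\cap\widetilde B$, and write $(Z,z)=g(Z_0,o)$. There is $Z'=g\kappa hZ_0\in\sS_0$ with $|h|\le\eps$. By Lemma \ref{lem:crossing}(1), it meets $Z$ at a point $w$ within $C\eps$ of $z$. Since $f_Z(w)=f_{Z'}(w)$, Cauchy's inequality on $Z$ gives
\[
|f_Z(z)|\le C^k\bigl(\|f_{Z'}\|+\eps\|f_Z\|\bigr).
\]
Apply Lemma \ref{lem:max}, and choose $\eps$ small in terms of $k$. As $\|f_Z\|$ is finite, the last term can be absorbed, and
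\begin{equation}\label{eq:uniform}
\|f_Z\|\le C^k\max_{Z'\in\sS_0}\|f_{Z'}\|\qquad\text{for all }Z\in\sS.
\end{equation}
The right side is finite because $\sS_0$ has finitely many orbits.

\emph{Step 2: continuity.} Let $\sS=\sZ$. The $f_Z$ define a section $f$ on the dense set $\bigcup Z$. Trivialize $\LL$ on $\HH$, and work in a compact subset of $\HH$. By \eqref{eq:uniform} and Cauchy's inequality, the $f_Z$ are bounded and Lipschitz there, uniformly in $Z$.

Given $\delta$, take $\eta$ from Lemma \ref{lem:crossing}(2). If $z\in Z$ and $z'\in Z'$ are at distance less than $\eta$, some $W\in\sZ$ meets $Z$ and $Z'$ at points $w,w'\in\BB(z,\delta)$. Passing from $z$ to $w$ to $w'$ to $z'$ along $Z$, $W$, and $Z'$ gives $f(z)-f(z')=O(\delta)$. So $f$ is locally uniformly continuous and extends to a continuous $\Gamma_0$-invariant section $F$ on $\HH$.

\emph{Step 3: holomorphy.} For $g\in\U(\QQ)$, the section $F|g$ is holomorphic on $Z_0$. By continuity, this holds for all $g\in\U(\RR)$. For $\chi\in C_c^\infty(\U(\RR))$, the section $\int\chi(g)(F|g)\,dg$ is smooth, and it is holomorphic on every real translate. The real translates through a point span the tangent space, by Lemma \ref{lem:position}. So this section is holomorphic. Letting $\chi$ run through an approximate identity shows that $F$ is holomorphic. Uniqueness follows from density.

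\emph{Step 4: finiteness.} Let $D(\sS)$ be the space of compatible systems of order $0$ and weight $\rho$ on $\sS$. By \eqref{eq:embedding} and \eqref{eq:uniform}, there is a finite $\sS_0$ such that $D(\sS)$ injects into the finite-dimensional space $D(\sS_0)$ for all $\sS\supset\sS_0$. Choose a finite $\sS_1\supset\sS_0$ with $\dim D(\sS_1)$ minimal. Each element of $D(\sS_1)$ extends uniquely to every larger finite configuration, and hence to $\sZ$. Thus $D(\sS)=D(\sZ)=M_\rho(\Gamma)$ for all $\sS\supset\sS_1$.
\end{proof}

\subsection{Convergence}
Let $f$ be a jet of a section of $\LL^k$ at $z=go$. Write $(f|g)_j$ for the homogeneous part of degree $j$ of $f|g$ at $o$, and put
\[
|f|_{z,r}=\max_{j\le r}\ \sup_{\tau\in\HH}|(f|g)_j(\tau)|,
\]
where the polynomials are measured by their ordinary absolute values. This does not depend on the choice of $g$, since $\U_o$ acts linearly. We use the following consequence of Cauchy's inequality repeatedly. Composing with a holomorphic germ from a bounded family, or changing the trivialization of $\LL$ within a bounded family, multiplies the largest Taylor coefficient of degree at most $r$ by at most $C^{r+k}$.

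Let $f=(f_Z)$ be a compatible system of order $R$ and weight $\LL^k$ on a finite configuration $\sS$. For $r\le R$, set
\[
M_r=\sup\{|f_Z|_{z,r}:Z\in\sS,\ z\in Z\cap\widetilde B\}.
\]

\begin{lemma}\label{lem:jets}
Each $M_r$ is finite. For every compact $B'\subset X$ there is a constant $C$ with $|f_Z|_{z,r}\le C^{r+k}M_r$ for all $Z\in\sS$ and $z\in Z\cap\widetilde{B'}$.
\end{lemma}

\begin{proof}
Let $\widehat X$ be the complement of the zero section in $\LL^{-1}$. Sections of $\LL^k$ are functions on $\widehat X$ homogeneous of degree $k$. Since $\LL$ is ample, there are holomorphic vector fields $\xi_1,\dots,\xi_p$ on $\widehat X$, homogeneous of a common degree $a\ge0$, that span every tangent space. For $t\in\CC^p$, put $\xi_t=\sum t_i\xi_i$. Then $P_{t,j}=\xi_t^j/j!$ is a differential operator $\LL^k\to\LL^{k+aj}$.

The series $\sum_jP_{t,j}f(x)$ is the Taylor series in $t$ of $f(\exp(\xi_t)x)$. The maps $t\mapsto\exp(\xi_t)x$ are submersions at $t=0$. For $x$ in a compact set, they and suitable local right inverses form bounded families. Hence, over a compact subset of $X$, the quantities
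\[
|f_Z|_{z,r}\qquad\text{and}\qquad\max_{j\le r,\ |t|\le1}|P_{t,j}f_Z(z)|
\]
differ by a factor of at most $C^{r+k}$. By Definition \ref{def:system}, $(P_{t,j}f_Z)|_Z$ is an automorphic form of weight $\LL^{k+aj}$, depending polynomially on $t$. This gives finiteness, and Lemma \ref{lem:max} gives the inequality.
\end{proof}

The main estimate rests on one observation. At a point where two cycles cross, the derivatives of order $2s$ along the cycles control all derivatives of order $4s$.

\begin{lemma}\label{lem:growth}
There are $\eps_1>0$ and a constant $C$ such that, if $\sS$ is $\eps_1$-dense over $B$, $k\ge4$, and $R\ge6k$, then
\[
M_r\le C^rM_{3k}\qquad\text{for all }r\le R/2+1.
\]
\end{lemma}

\begin{proof}
Suppose that $\sS$ is $\eps$-dense over $B$, with $\eps$ small, and let $1\le s\le R/4$. Take $Z\in\sS$ and $z\in Z\cap\widetilde B$. As in the preceding proof of Theorem \ref{thm:glue}, Lemma \ref{lem:crossing}(1) provides $Z'\in\sS$ and a chart $(u,v,t)$ in which $Z=\{v=0\}$, $Z'=\{u=0\}$, and $z$ is within $C\eps$ of the center $w$. By Lemma \ref{lem:jets}, at points of either cycle in the unit polydisc, the Taylor coefficients of degree at most $r$ are at most $C^{r+k}M_r$.

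Let $\sum a_{ijl}u^iv^jt^l$ be the common Taylor polynomial of degree $4s$ of $f_Z$ and $f_{Z'}$ at $w$. Each term has $|j|\le2s$ or $|i|\le2s$. In the first case, $a_{ijl}$ is a Taylor coefficient of the holomorphic function $\partial_v^jf_Z/j!$ on $Z$. In the second, it is a Taylor coefficient of $\partial_u^if_{Z'}/i!$ on $Z'$. Either way, Cauchy's inequality gives
\[
|a_{ijl}|\le C^{s+k}M_{2s}.
\]

Now let $|I|\le3s$ and $\psi=(\partial^If_Z/I!)|_Z$. This function is at most $C^{s+k}M_{3s}$ on the unit polydisc in $Z$. Its Taylor coefficients at $w$ of degree at most $s$ are among the $a_{ijl}$, multiplied by binomial factors of size at most $2^{4s}$. Estimating these terms and the tail separately, we get $|\psi(z)|\le C^{s+k}(M_{2s}+\eps^sM_{3s})$. Taking the supremum over $I$, $z$, and $Z$ yields
\begin{equation}\label{eq:recursion}
M_{3s}\le C_1^{s+k}\bigl(M_{2s}+\eps^sM_{3s}\bigr),
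\end{equation}
with $C_1$ independent of $\eps$, $k$, and $s$.

Take $\eps_1\le1/(2C_1^2)$. Then $M_{3s}\le2C_1^{2s}M_{2s}$ for $k\le s\le R/4$. For $3k<r\le R/2+1$, the integer $s=\lceil r/3\rceil$ lies in this range and satisfies $2s\le7r/9$. Thus $M_r\le(2C_1)^rM_{\lfloor7r/9\rfloor}$, and the lemma follows by induction with $C=(2C_1)^{9/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:taylor}]
We work in weight $\LL^k$ with $k\ge4$ and $R\ge6k$. Let $B_1$ be the closed $1$-neighborhood of $B$, and take $B_2$ from Lemma \ref{lem:correct}. Let $\sS$ be a finite configuration that is $\eps$-dense over $B_2$, where $\eps\le\eps_1$ will be chosen independently of $k$ and $R$. Let $Y\subset\HH$ be the union of its cycles.

Put $q=\lfloor R/2\rfloor$ and $\mu(f)=M_{3k}$, a seminorm on compatible systems. By Lemma \ref{lem:growth}, a system with $\mu(f)=0$ vanishes to order $q$. An automorphic form with $\mu(F)=0$ vanishes to every order and so is zero. This proves uniqueness.

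\emph{Step 1: local approximations.} For $z=go\in Y$, let $f^z$ be the holomorphic section on $\HH$ such that $f^z|g$ is the Taylor polynomial of degree $q$ of $f_Z|g$. By compatibility, it does not depend on the cycle $Z$ through $z$. Over the $1$-neighborhood of $B_2$, Lemmas \ref{lem:jets} and \ref{lem:growth} give
\begin{equation}\label{eq:coefficients}
|f_Z|_{z,r}\le C^{r+k}\mu(f)\qquad(r\le q+1).
\end{equation}
Let $\delta$ be small and $\tau\in\widetilde B_2$. If $z,z'\in\BB(\tau,\delta)$ lie on the same cycle $Z\in\sS$, then
\begin{equation}\label{eq:samecycle}
|f^z(\tau)-f^{z'}(\tau)|\le C^k(C\delta)^q\mu(f).
\end{equation}
To see this, translate so that $(Z,z)=(Z_0,o)$. For $w\in Z_0$, let $T_w$ be the Taylor polynomial of degree $q$ of $f_Z$ at $w$ in the matrix coordinates, so that $T_o=f^z$. The derivative of $T_w(\tau)$ with respect to $w$ telescopes, leaving derivatives of order $q+1$ times monomials of degree $q$ in $\tau-w$. Integrating along the segment from $o$ to $z'$ bounds $T_o(\tau)-T_{z'}(\tau)$ as required. Finally, $T_{z'}$ and $f^{z'}$ agree to order $q$ at $z'$, and by \eqref{eq:coefficients} both are at most $C^k\mu(f)$ on a ball of fixed radius. The Schwarz lemma bounds their difference.

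Fix $\delta$ so that $C\delta\le1/2$ in \eqref{eq:samecycle}. Take $\eta$ from Lemma \ref{lem:crossing}(2), smaller than the injectivity radius of $X$ on $B_2$, and require $\eps\le\eta$. Any two cycles of $\sS$ meeting $\BB(\tau,\eta)$ are then both met inside $\BB(\tau,\delta)$ by a third cycle of $\sS$. Three applications of \eqref{eq:samecycle} give
\begin{equation}\label{eq:anycycle}
|f^z(\tau)-f^{z'}(\tau)|\le C^k2^{-q}\mu(f)\qquad\bigl(z,z'\in Y\cap\BB(\tau,\eta)\bigr).
\end{equation}

\emph{Step 2: a nearly holomorphic section.} Fix finitely many smooth functions $\chi_i$ on $X$ with sum $1$ near $B_2$, supported in balls of radius $\eta/2$ centered in $B_2$. We require $\eps$ to be so small that $Y$ has a point $z_i$ within $\eta/2$ of a lift of each center. This completes the choice of $\eps$. Descend each $f^{z_i}$ to the corresponding ball, and set
\[
\tilde f=\sum_i\chi_if^{z_i}.
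\]
This depends linearly on $f$. By \eqref{eq:anycycle} and equivariance, for $\tau\in\widetilde B_2$ and $z\in Y\cap\BB(\tau,\eta)$,
\begin{equation}\label{eq:nearly}
|\tilde f(\tau)-f^z(\tau)|+|\bar\partial\tilde f(\tau)|\le C^k2^{-q}\mu(f).
\end{equation}
As $q\ge3k$, Cauchy's inequality for $f^z$ on $\BB(z,\eta)$, with $z\in Y\cap\widetilde B$, then gives
\begin{equation}\label{eq:mu}
\mu(f)\le C^k\Bigl(\sup_{B_1}|\tilde f|+2^{-q}\mu(f)\Bigr).
\end{equation}
For an automorphic form $F$, the bound \eqref{eq:coefficients} holds for all $r$. Hence $|\tilde F-F|\le C^k2^{-q}\mu(F)$ on $B_2$, provided $\delta$ was chosen small enough.

\emph{Step 3: conclusion.} By Lemma \ref{lem:correct} and \eqref{eq:nearly}, there is an automorphic form $F$ with $\sup_{B_1}|\tilde f-F|\le C^k2^{-q}\mu(f)$. Apply \eqref{eq:mu} to $f-F$, and use $\mu(F)\le\mu(f)+\mu(f-F)$. We obtain
\[
\mu(f-F)\le C^k2^{-q}\bigl(\mu(f)+\mu(f-F)\bigr).
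\]
Choose $\Lambda\ge6$ so that $C^k2^{-q}\le1/3$ whenever $R\ge\Lambda k$. Then $\mu(f-F)\le\mu(f)/2$.

The space of automorphic forms of weight $\LL^k$ is finite-dimensional. After subtracting such a form, we may therefore assume that $f$ minimizes $\mu$ in its coset. The last inequality forces $\mu(f)=0$, so $f$ vanishes to order $q$.
\end{proof}

\section{Algebraic geometric reformulations}\label{sec:geometry}

We end by restating Theorems \ref{thm:curves} and \ref{thm:taylor} on the variety $X=\Gamma\backslash\HH$, with $\Gamma$ neat.

\subsection{Generators and relations}
Let $K^+=\QQ$. Let $A$ be the direct sum of the fibers of $\EE_\rho^\vee$ at the images in $X$ of the diagonal points. Each modular curve gives a smooth projective curve $\overline Z$, with a canonical extension $\overline\EE_\rho$. Let $N_Z$ be the space of rational sections of $\overline\EE_\rho^\vee\otimes\Omega^1_{\overline Z}$ whose poles are simple and lie at diagonal points. Taking residues defines a map $N_Z\to A$.

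\begin{corollary}
Residues and evaluation give an exact sequence
\[
\bigoplus_ZN_Z\longrightarrow A\longrightarrow M_\rho(\Gamma)^\vee\longrightarrow0.
\]
\end{corollary}

In other words, the residue theorem on modular curves generates all linear relations among the values of automorphic forms at diagonal points.

\begin{proof}
A linear functional on $A$ is a function $f$ as in Theorem \ref{thm:curves}. Let $D$ be a finite set of diagonal points of $\overline Z$. By Serre duality, $f$ kills the residues of all sections with poles in $D$ if and only if $f|_D$ comes from $H^0(\overline Z,\overline\EE_\rho)$. For large $D$, that section is unique. So $f$ kills the image of $N_Z$ exactly when it is given by an automorphic form on $Z$. By Theorem \ref{thm:curves}, the dual of the cokernel of the first map is $M_\rho(\Gamma)$.
\end{proof}

\subsection{A Lefschetz theorem for special cycles}
Let $V$ be anisotropic, so that $X$ is projective. Let $Y\subset X$ be the image of the configuration in Theorem \ref{thm:taylor}, and let $X_{/Y}$ be the formal completion.

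\begin{corollary}
For every $\rho$, restriction is an isomorphism
\[
H^0(X,\EE_\rho)\xrightarrow{\ \sim\ }H^0(X_{/Y},\EE_\rho).
\]
Moreover, $X\setminus Y$ has coherent cohomological dimension at most $d-2$.
\end{corollary}

\begin{proof}
A section on $X_{/Y}$ gives a compatible system of order $\infty$ and is determined by it. So the first claim follows from Theorem \ref{thm:taylor}(1).

Put $\mathcal N_k=\omega\otimes\LL^{-k}$. By the first claim and formal duality \cite[Ch.~III, \S3]{Hartshorne}, the map $H^d_Y(X,\mathcal N_k)\to H^d(X,\mathcal N_k)$ is an isomorphism. For large $k$ we also have $H^{d-1}(X,\mathcal N_k)=0$. Thus $H^i(X\setminus Y,\mathcal N_k)=0$ for $i\ge d-1$. Every coherent sheaf on $X\setminus Y$ is a quotient of a sum of such $\mathcal N_k$, and descending induction on $i$ finishes the proof.
\end{proof}

\end{document}
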